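# Poincaré series and single-valued periods for every finite-index subgroup: a closed formula, transcendence and algebraic independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fonseca proved that, in even weight, the Fourier coefficients at infinity of the Poincaré series of $\Gamma_0(N)$ generate the field of single-valued periods of cuspidal cohomology. We prove a closed matrix formula that extends this to every finite-index subgroup of $\mathrm{SL}_2(\mathbb Z)$, every integer weight $\ge 2$, all cusps, and the full mixed cohomology. In weight two we then prove that the field is transcendental exactly when the genus is positive. Its transcendence degree is at least two whenever the Manin–Drinfeld property fails.

## 1. Introduction

### 1.1. Previous results

Fonseca [F, Theorem 1.2] treats $\Gamma_0(N)$ in even weight, and the Poincaré series $P_m$, $m\ne0$, attached to the cusp $\infty$. He shows that their coefficients at $\infty$ generate the field of single-valued periods of cuspidal cohomology. This generalised formulas of Brown and of Acres–Broadhurst. Brown and Fonseca [BF] later interpreted a different family of numbers, the values of higher Green's functions, as single-valued periods.

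Fonseca's theorem does not say whether the field is transcendental. On that question the following is known.

- In CM cases, coefficients of series of negative index can be algebraic [BOR, ELS, F].
- The weight two Eisenstein series attached to a cuspidal divisor has a transcendental coefficient if and only if the divisor has infinite order (Scholl [S2], Murty–Ramakrishnan [MR]). Choi–Lim [CL] prove related results for values of harmonic Maass forms. These results give transcendence degree at least one.
- For real curves of genus one, the theorems of Schneider and of Chudnovsky [C] on elliptic quasi-periods can be applied.

### 1.2. Setting

Let $\Gamma\le \mathrm{SL}_2(\mathbb Z)$ have finite index, and let $X_\Gamma$ be its compact modular curve. Let $k\ge0$ be an integer, even if $-1\in\Gamma$, and put $\varepsilon=(-1)^{k+1}$. Modular forms have weight $k+2$ unless we say otherwise. Write $\tau=x+iy$, $e(z)=e^{2\pi iz}$ and $q^m=e(m\tau)$.

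For each cusp $\mathfrak a$, fix $\sigma_{\mathfrak a}\in\mathrm{SL}_2(\mathbb Z)$ with $\sigma_{\mathfrak a}\infty=\mathfrak a$, taking $\sigma_\infty=1$. Let $\Gamma_{\mathfrak a}$ be the stabiliser and $w_{\mathfrak a}$ the width. We write Fourier expansions as
$$f|\sigma_{\mathfrak a}=\sum_{n\in I_{\mathfrak a}}a_{\mathfrak a,n}(f)q^n .$$
Here $I_{\mathfrak a}=w_{\mathfrak a}^{-1}(\mathbb Z+\frac12)$ if $\mathfrak a$ is irregular and $k$ is odd, and $I_{\mathfrak a}=w_{\mathfrak a}^{-1}\mathbb Z$ otherwise. For $m\in I_{\mathfrak a}$ put
$$P_{\mathfrak a,m}=\lim_{s\to0^+}\sum_{\gamma\in\Gamma_{\mathfrak a}\backslash\Gamma}(y^sq^m)\big|_{k+2}\,\sigma_{\mathfrak a}^{-1}\gamma .$$
For $k>0$ one can simply set $s=0$. We abbreviate $P_m=P_{\infty,m}$ and $a_n=a_{\infty,n}$.

Fix a set of cusps $\Sigma\ni\infty$ and a number field $K\subset\mathbb C$, stable under complex conjugation, that satisfy the following condition.

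> **(R)** The graded ring of weakly holomorphic modular forms for $\Gamma$ is spanned over $\mathbb C$ by *$K$-rational* forms, meaning forms whose coefficients at all cusps of $\Sigma$ lie in $K$.

For any $\Gamma$ and $\Sigma$, condition (R) holds once $K$ is large enough. For $\Gamma_0(N)$ and $\Gamma_1(N)$ it holds with $\Sigma=\{\infty\}$ and $K=\mathbb Q$. The $K$-rational forms define a $K$-model of the modular stack, in which the cusps of $\Sigma$ are rational.

Let $E_1,\dots,E_r$ be the Eisenstein series attached to $\Sigma$:

- if $k>0$, the series $P_{\mathfrak a,0}$ with $\mathfrak a\in\Sigma$ and $0\in I_{\mathfrak a}$;
- if $k=0$, the series $P_{\mathfrak a,0}/w_{\mathfrak a}-P_{\infty,0}/w_\infty$ with $\mathfrak a\in\Sigma\setminus\{\infty\}$.

Let $\mathbb V_k$ be the space of complex homogeneous polynomials of degree $k$ in $X,Y$. A weakly holomorphic form $f$ has a class $[f]\in H^1(\Gamma,\mathbb V_k)$, represented by
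$$(2\pi i)^{k+1}f(\tau)(X-\tau Y)^k\,d\tau .$$
The classes of the $K$-rational forms make up the algebraic de Rham $K$-structure [S1, KS, F].

Let $H_\Sigma$ consist of the classes that restrict to zero on $\Gamma_{\mathfrak b}$ for every cusp $\mathfrak b\notin\Sigma$. Let $H_{\rm cusp}\subset H_\Sigma$ consist of those that restrict to zero at every cusp. If $\Sigma$ contains all cusps, then $H_\Sigma$ is the whole cohomology.

Let $\kappa$ be complex conjugation on Betti cohomology. The *single-valued period matrix* $\mathsf S$ of a de Rham $K$-basis $b$ is defined by $\kappa b=b\,\mathsf S$. Equivalently, $\mathsf S=\Pi^{-1}\overline\Pi$ for a period matrix $\Pi$, as in [BD, F]. The *field of single-valued periods* is $K(\mathsf S)$. It does not depend on $b$.

### 1.3. New results

Let $d=\dim S_{k+2}(\Gamma)$. Let $m_1<\dots<m_d$ be the leading exponents at $\infty$ of the nonzero cusp forms. Define the matrices
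$$U=\big(a_{m_i}(P_{m_j})\big),\qquad R=\big(a_{m_i}(P_{-m_j})\big),\qquad Z=\big(a_{m_i}(E_l)\big).$$

**Theorem A.**

1. *The matrix $U$ is invertible. There is a de Rham $K$-basis of $H_\Sigma$, whose first $2d$ vectors span $H_{\rm cusp}$, in which*
$$\mathsf S=\varepsilon\begin{pmatrix}R\overline U^{-1}&U-R\overline U^{-1}\overline R&Z-R\overline U^{-1}\overline Z\\ \overline U^{-1}&-\overline U^{-1}\overline R&-\overline U^{-1}\overline Z\\0&0&1\end{pmatrix}.$$

2. *For $\mathfrak a,\mathfrak b\in\Sigma$, $m>0$ and all $n$,*
$$a_{\mathfrak b,n}(P_{\mathfrak a,m})\in\sum_{i,j} KU_{ij},\qquad a_{\mathfrak b,n}(P_{\mathfrak a,-m})\in K+\sum_{i,j} KR_{ij},\qquad a_{\mathfrak b,n}(E_l)\in K+\sum_i KZ_{il}.$$

3. *The field of single-valued periods of $H_{\rm cusp}$ is generated over $K$ by the numbers $a_{\mathfrak b,n}(P_{\mathfrak a,m})$, with $\mathfrak a,\mathfrak b\in\Sigma$ and $m\ne0$, and their complex conjugates. The field of $H_\Sigma$ is obtained by adjoining the $a_{\mathfrak b,n}(E_l)$ and their conjugates.*

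4. *Let $\Gamma=\Gamma_0(N)$ or $\Gamma_1(N)$, with $K=\mathbb Q$ and $\Sigma=\{\infty\}$. Then all these coefficients are real, and the field of $H_{\rm cusp}$ is generated by the $2d$ numbers $a_1(P_{\pm m_j})$.*

Fonseca's theorem is the first sentence of (3) for $\Gamma=\Gamma_0(N)$ and $\Sigma=\{\infty\}$.

**Theorem B.** *Let $k=0$ and $m>0$, and suppose $P_{\mathfrak a,m}\neq0$. Let $\zeta$ be an algebraic number with $|\zeta|=1$, and put $F=P_{\mathfrak a,m}+\zeta P_{\mathfrak a,-m}$.*

1. *Infinitely many $a_n(F)$ are transcendental, including at least one of $a_{m_1}(F),\dots,a_{m_d}(F)$.*
2. *If $\Gamma=\Gamma_0(N)$ with $N$ prime, then $a_p(F)$ is transcendental for a set of primes $p$ of density one.*

*In particular, the weight two Poincaré series of nonzero index all have algebraic coefficients if and only if $X_\Gamma$ has genus zero.*

For example, let $N=11$ or let $N\ge17$ be prime, and write $\mathrm{Kl}$ for the Kloosterman sum. By the classical coefficient formulas, both numbers
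$$\pi\sum_{c\ge1,\ N\mid c}\frac1c\left(\mathrm{Kl}(1,p;c)\,J_1\Big(\frac{4\pi\sqrt p}{c}\Big)\pm \mathrm{Kl}(-1,p;c)\,I_1\Big(\frac{4\pi\sqrt p}{c}\Big)\right)$$
are transcendental for a set of primes $p$ of density one.

Let $\mathfrak D$ be a divisor of degree zero on $X_\Gamma$. There is a unique differential $2\pi iE_{\mathfrak D}(\tau)d\tau$ with simple poles, residue divisor $\mathfrak D$, and purely imaginary periods. When $\mathfrak D$ is cuspidal, $E_{\mathfrak D}$ is an Eisenstein series.

**Theorem C.** *Let $k=0$. Let $\mathfrak D$ be a divisor of degree zero on $X_\Gamma(\overline{\mathbb Q})$ whose class has infinite order. Then, among the numbers $U_{ij}$, $R_{ij}$, $a_{m_i}(E_{\mathfrak D})$ and their complex conjugates, at least two are algebraically independent.*

*In particular, if the difference of two cusps of $\Sigma$ has infinite order, the field of $H_\Sigma$ in Theorem A(3) has transcendence degree at least two.*

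By Belyi's theorem, every smooth affine curve $C$ over $\overline{\mathbb Q}$ has the form $X_\Gamma\setminus\Sigma$, and then $H^1(C)=H_\Sigma$. So Theorem A computes the single-valued periods of all such curves. Theorem C shows that two of these periods are algebraically independent as soon as two boundary points differ by a class of infinite order.

Both lower bounds are attained. For $\Gamma_0(27)$ in weight two, $d=1$ and $R$ is rational [F], so the cuspidal field has transcendence degree one. For a real divisor $\mathfrak D$ of infinite order on this curve, the numbers in Theorem C generate $\mathbb Q(U,a_1(E_{\mathfrak D}))$, which has transcendence degree two.

Theorems B and C concern weight two only. We also do not prove the expected transcendence of the coefficients of $P_m$ and of $P_{-m}$ separately in the non-CM case.

## 2. Complex conjugation of Poincaré series

**Proposition 2.1.** *For $m\ne0$, the series $P_{\mathfrak a,m}$ is a weakly holomorphic modular form, and:*

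- *(a) $P_{\mathfrak a,m}|\sigma_{\mathfrak b}=\delta_{\mathfrak{ab}}q^m+(\text{terms of positive exponent})$;*
- *(b) for $m>0$ and every cusp form $f$, we have $(f,P_{\mathfrak a,m})_{\rm Pet}=w_{\mathfrak a}\,k!\,(4\pi m)^{-k-1}a_{\mathfrak a,m}(f)$;*
- *(c) $\kappa[P_{\mathfrak a,m}]=\varepsilon[P_{\mathfrak a,-m}]$.*

*The $E_l$ are holomorphic modular forms, with constant terms given by (a) for $m=0$, and $\kappa[E_l]=\varepsilon[E_l]$.*

In the language of period polynomials, (c) goes back to Knopp's supplementary series [K]. Fonseca derives it for $\Gamma_0(N)$ from harmonic Maass forms. We give a direct proof that includes weight two and $m=0$.

*Proof.* After conjugating $\Gamma$, we may assume $\mathfrak a=\infty$. For a $\Gamma_\infty$-invariant function or form $\Psi$ with values in $\mathbb V_k$, put
$$\mathcal P\Psi=\sum_{\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_\infty\backslash\Gamma}\Psi(\gamma\tau;\,aX+bY,\,cX+dY).$$
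We use the $\Gamma_\infty$-invariant seeds
$$\alpha_m=q^m(X-\tau Y)^kd\tau,\qquad \Phi_m=\int_{\bar\tau}^{\tau}e(mz)(X-zY)^kdz .$$
They satisfy $d\Phi_m=\alpha_m-\overline{\alpha_{-m}}$.

**The case $k>0$.** The Poincaré series converge absolutely, and (a) and (b) are classical [Ran, Chapter 5].

For $z$ on the segment from $\overline{\gamma\tau}$ to $\gamma\tau$, the linear form $(aX+bY)-z(cX+dY)$ is a convex combination of $(X-\tau Y)/(c\tau+d)$ and its conjugate. The segment has length $2y/|c\tau+d|^2$. So the terms of $\mathcal P\Phi_m$ are $O(|c\tau+d|^{-k-2})$ locally uniformly, and the series converges.

Hence $\mathcal P\alpha_m-\overline{\mathcal P\alpha_{-m}}=d\mathcal P\Phi_m$ is exact. Multiplying by $(2\pi i)^{k+1}$ gives (c), including for $m=0$.

**The case $k=0$.** Put $\omega_{m,s}=\mathcal P(y^s\alpha_m)$ for $0<s\le1$. We use the standard fact that, for each $\delta>0$, the sum of $(\operatorname{Im}\gamma\tau)^{1+\delta}$ over the cosets with $\operatorname{Im}\gamma\tau\le3$ is bounded on the upper half-plane.

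Let $\psi(y)$ be smooth, equal to $1$ for $y\le2$ and to $0$ for $y\geq3$. The function $u_s=\mathcal P(\psi y^{1+s}q^m)$ is bounded. With $\Delta=y^2(\partial_x^2+\partial_y^2)$, we have
$$(\Delta-s(1+s))u_s=\mathcal P\varphi_s .$$
Here $\varphi_s$ is supported in $y\le3$. It is $O(y^2)$ uniformly in $s$, and so are its derivatives under $y\partial_x$ and $y\partial_y$. Thus $\mathcal P\varphi_s$ converges in $L^2$ and in $C^\infty_{\rm loc}$ as $s\to0$.

Zero is a simple isolated eigenvalue of $\Delta$ on $L^2(\Gamma\backslash\mathbb H)$. Hence $u_s$ minus its mean converges in $L^2$, together with its Laplacian. Therefore $du_s$ converges in $L^2$. By elliptic regularity, these convergences also hold in $C^\infty_{\rm loc}$. Computing the mean by unfolding gives
$$su_s\longrightarrow\delta_{m,0}\,w_\infty/\mathrm{vol}(\Gamma\backslash\mathbb H).\tag{2.1}$$

The form $\partial u_s-\frac{1+s}{2i}\mathcal P(\psi y^s\alpha_m)$ is the series of a seed supported in $y\le3$ and of hyperbolic norm $O(y^2)$. So $\mathcal P(\psi y^s\alpha_m)$ converges in $L^2$ and in $C^\infty_{\rm loc}$. It follows that $\omega_m=\lim\omega_{m,s}$ exists, and that $\omega_m-\mathcal P((1-\psi)\alpha_m)$ is square integrable.

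Next,
$$d\omega_{m,s}=-s\,\mathcal P(y^{1+s}q^m)\,y^{-2}dx\wedge dy .$$
By (2.1), the $(1,0)$-form $\omega_m$ is closed for $m\neq0$, and so is each $E_l\,d\tau$. These forms are therefore holomorphic. A square integrable holomorphic differential on a punctured disc extends across the puncture, which proves (a). Unfolding for $s>0$ and passing to the $L^2$ limit proves (b).

Finally, as $y\to0$, both $d\Phi_m$ and $\Phi_m\,dy/y$ equal $2i\,e(mx)dy$ up to a form of hyperbolic norm $O(y^2)$. Thus, locally uniformly,
$$d\,\mathcal P(y^s\Phi_m)=(1+s)\big(\omega_{m,s}-\overline{\omega_{-m,s}}\big)+O(s).$$
Letting $s\to0$ shows that all periods of $\omega_m-\overline{\omega_{-m}}$ vanish. This proves (c) and the assertion about $E_l$. ∎

## 3. Proof of Theorem A

Let $\mathcal M$ be the space of weakly holomorphic forms that are holomorphic and vanish at the cusps outside $\Sigma$. Those cusps form a $K$-rational divisor. Hence $\mathcal M=\mathcal M_K\otimes_K\mathbb C$, where $\mathcal M_K$ is the subspace of $K$-rational forms.

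The cusp forms are cut out of $\mathcal M$ by $K$-rational conditions. So they have a $K$-rational basis $f_1,\dots,f_d$ with $a_{m_i}(f_j)=\delta_{ij}$. For $F\in\mathcal M$ put
$$F^\circ=F-\sum_i a_{m_i}(F)f_i .$$

**Lemma 3.1.** *If $a_{\mathfrak b,n}(F)\in K$ for all $\mathfrak b\in\Sigma$ and $n\le0$, then $F^\circ\in\mathcal M_K$.*

*Proof.* Write $F=F_0+\sum_{\nu\ge1}c_\nu F_\nu$, with all $F_\nu\in\mathcal M_K$ and with $1,c_1,c_2,\dots$ linearly independent over $K$. Comparing coefficients of exponent $\le0$ shows that $F_\nu$ is a cusp form for $\nu\ge1$. Hence $F^\circ=F_0^\circ$. ∎

**Proof of (1).** By Proposition 2.1(b), the $P_{m_j}$ form a basis of $S_{k+2}(\Gamma)$. So $U$ is invertible.

The Eichler–Shimura isomorphism [Sh, Chapter 8] says that $f\mapsto[f]$ is injective on cusp forms and that
$$H_{\rm cusp}=[S_{k+2}(\Gamma)]\oplus\kappa[S_{k+2}(\Gamma)].\tag{3.1}$$
By Proposition 2.1(c), the classes $[P_{m_j}]$ and $[P_{-m_j}]$ therefore form a basis of $H_{\rm cusp}$.

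The space $H^1(\Gamma_{\mathfrak b},\mathbb V_k)$ is a line if $0\in I_{\mathfrak b}$, and is zero otherwise. The restriction of $[f]$ to this line is $a_{\mathfrak b,0}(f)$ times a fixed generator. When $k=0$, the restrictions of a global class also satisfy the relation given by the residue theorem. In all cases, the $[E_l]$ therefore form a basis of $H_\Sigma/H_{\rm cusp}$.

Thus $\mathbf p=([P_{m_j}],[P_{-m_j}],[E_l])$ is a basis of $H_\Sigma$. Put $b=([f_j],[P_{-m_j}^\circ],[E_l^\circ])$. Then
$$\mathbf p=b\begin{pmatrix}U&R&Z\\0&1&0\\0&0&1\end{pmatrix}.$$
So $b$ is a basis, and it is a de Rham $K$-basis by Lemma 3.1.

By Proposition 2.1, the map $\varepsilon\kappa$ exchanges the first two blocks of $\mathbf p$ and fixes the third. Since $\kappa$ is antilinear,
$$\mathsf S=\varepsilon\begin{pmatrix}R&U&Z\\1&0&0\\0&0&1\end{pmatrix}\begin{pmatrix}\overline U&\overline R&\overline Z\\0&1&0\\0&0&1\end{pmatrix}^{-1}.$$
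Multiplying out gives the stated formula.

**Proof of (2).** For $P_{\pm m_j}$ and $E_l$, the claim follows from the identity $F=F^\circ+\sum a_{m_i}(F)f_i$, from Lemma 3.1, and from $P_{m_j}^\circ=0$.

For general $\mathfrak a\in\Sigma$ and $m>0$, put
$$\lambda_j=\frac{w_{\mathfrak a}}{w_\infty}\Big(\frac{m_j}{m}\Big)^{k+1}a_{\mathfrak a,m}(f_j)\in K.$$
Proposition 2.1(b) gives $P_{\mathfrak a,m}=\sum\overline{\lambda_j}P_{m_j}$. This settles positive index.

Applying $\kappa$ shows that $F=P_{\mathfrak a,-m}-\sum\lambda_jP_{-m_j}$ has class zero. By Lemma 3.1, the class $\sum a_{m_i}(F)[f_i]=-[F^\circ]$ is $K$-rational. The $[f_i]$ are part of a $K$-basis, so all $a_{m_i}(F)$ lie in $K$. Hence $F\in\mathcal M_K$, which settles negative index.

**Proof of (3).** The blocks $(2,1)$, $(1,1)$, $(2,2)$, $(1,2)$ of $\mathsf S$ determine $\overline U$, $R$, $\overline R$, $U$ in turn, by rational operations. The blocks $(2,3)$ and $(1,3)$ then determine $\overline Z$ and $Z$. So the two fields of single-valued periods are
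$$K(U,\overline U,R,\overline R)\qquad\text{and}\qquad K(U,\overline U,R,\overline R,Z,\overline Z).$$
Now apply (2).

**Proof of (4).** The matrix $\mathrm{diag}(-1,1)$ normalises $\Gamma$. Hence $\overline{P_m(-\bar\tau)}=P_m(\tau)$, and the coefficients are real.

The Hecke operators $T_n$, $n\geq 1$, act on $H_{\rm cusp}$. They commute with $\kappa$, and they preserve both the de Rham $\mathbb Q$-structure and the cusp forms. Since $a_1(T_nf)=a_n(f)$, we have $m_1=1$ if $d>0$.

Let $\left(\begin{smallmatrix}A&B\\0&C\end{smallmatrix}\right)$ be the rational matrix of $T_{m_i}$ in the basis $([f_j],[P^\circ_{-m_j}])$. The first row of $A$ is the $i$-th unit vector.

The operator $T_{m_i}$ preserves the span of the $[P_{-m_j}]$, and its matrix there must be $C$. Applying $\kappa$ shows that its matrix on the $[P_{m_j}]$ is also $C$. Therefore
$$AU=UC,\qquad AR+B=RC.$$
The first rows of these identities express the $i$-th rows of $U$ and $R$, over $\mathbb Q$, in terms of their first rows. Those first rows consist of the numbers $a_1(P_{\pm m_j})$. ∎

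## 4. Doubling the Jacobian, and the proof of Theorem B

### 4.1. Universal vector extensions

Let $B$ be an abelian variety of dimension $n$ over $\overline{\mathbb Q}$. Let
$$0\to W\to G=B^\natural\xrightarrow{\ p\ }B\to0$$
be its universal vector extension [MM]. Then $\dim G=2n$. The lattice $\Lambda_G=\ker\exp_G$ is identified with $H_1(B(\mathbb C),\mathbb Z)$, and $\operatorname{Lie}G_{\mathbb C}=\Lambda_G\otimes\mathbb C$. An abelian subvariety $B'\subset B$ gives an embedding $B'^\natural\subset G$.

**Lemma 4.1.** *A connected algebraic subgroup $G'\subset G_{\mathbb C}$ with image $B'$ in $B$ contains $B'^\natural$.*

*Proof.* The group $G'$ is a vector extension of $B'$, so it receives a homomorphism from $B'^\natural$ over $B'$. Since $\operatorname{Hom}(B'^\natural,\mathbb G_a)=0$, the composite into $G$ is the natural embedding. ∎

Call a subgroup $\Lambda_0\subset\Lambda_G$ *Lagrangian* if it has rank $n$ and is isotropic for the Riemann form of some ample line bundle on $B$. By positivity of that form, the real span of $\Lambda_0$ in $\operatorname{Lie}B_{\mathbb C}$ contains no complex line. Hence $V=\Lambda_0\otimes\mathbb C\subset \operatorname{Lie}G_{\mathbb C}$ maps isomorphically onto $\operatorname{Lie}B_{\mathbb C}$.

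### 4.2. Single-valued periods as a Lagrangian subspace

From now on $k=0$, so $H_{\rm cusp}=H^1(X_\Gamma,\mathbb C)$. Let $J$ be the Jacobian of $X_\Gamma$.

The group $J^\natural$ classifies line bundles with connection on $X_\Gamma$ [MM]. Its Lie algebra is $H^1_{\rm dR}(X_\Gamma)$, and its period lattice is $\Lambda=H^1(X_\Gamma,2\pi i\mathbb Z)$. The subgroup $\exp(\Lambda\otimes\mathbb R)$ consists of the connections with unitary monodromy.

Let $\bar J$ be the complex conjugate abelian variety. Write $\iota$ for conjugation of coordinates $J^\natural(\mathbb C)\to\bar J^\natural(\mathbb C)$, and also for the induced antilinear map of Lie algebras. Put
$$B=J\times\bar J,\qquad G=B^\natural,\qquad \Lambda_0=\{(\lambda,\iota\lambda):\lambda\in\Lambda\}.$$

If $\mathcal L$ is ample on $J$, its conjugate $\bar{\mathcal L}$ is ample on $\bar J$. Under the identification $J(\mathbb C)\cong\bar J(\mathbb C)$ by conjugation, their first Chern classes are opposite. Thus $\Lambda_0$ is Lagrangian for $\mathcal L\boxtimes\bar{\mathcal L}$.

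Since $\kappa=-1$ on $\Lambda$ and $\iota\kappa$ is $\mathbb C$-linear,
$$V=\Lambda_0\otimes\mathbb C=\{(\alpha,-\iota\kappa\alpha):\alpha\in H_{\rm cusp}\}.\tag{4.1}$$
In algebraic coordinates, $V$ is the graph of $-\overline{\mathsf S}$, where $\mathsf S$ is the single-valued period matrix of $H_{\rm cusp}$.

We use Wüstholz's analytic subgroup theorem in the following form [HW, Theorem 6.2]. *Let $G$ be a connected commutative algebraic group over $\overline{\mathbb Q}$. Suppose that $\exp u\in G(\overline{\mathbb Q})$, and that $u$ lies in a subspace $\mathfrak h$ defined over $\overline{\mathbb Q}$. Then $u\in\operatorname{Lie}G'_{\mathbb C}\subset\mathfrak h$ for some connected algebraic subgroup $G'$.*

**Lemma 4.2.** *If $\alpha$ and $\kappa\alpha$ both lie in $H^1_{\rm dR}(X_\Gamma/\overline{\mathbb Q})$, then $\alpha=0$.*

*Proof.* The pairing $\langle\alpha,\beta\rangle=\frac1{2\pi i}\int\alpha\wedge\beta$ is perfect and defined over $\overline{\mathbb Q}$. It satisfies $\overline{\langle\alpha,\beta\rangle}=-\langle\kappa\alpha,\kappa\beta\rangle$. So
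$$\varphi(u,\iota u')=\langle\alpha,u\rangle-\overline{\langle\kappa\alpha,u'\rangle}$$
is a linear form on $\operatorname{Lie}G$, defined over $\overline{\mathbb Q}$, that vanishes on $\Lambda_0$.

Apply Wüstholz's theorem to each element of a basis of $\Lambda_0$, and add the resulting subgroups. This gives a connected subgroup $G'$ with $V\subset\operatorname{Lie}G'_{\mathbb C}\subset\ker\varphi$.

Since $V$ maps onto $\operatorname{Lie}B_{\mathbb C}$, the group $G'$ maps onto $B$. By Lemma 4.1, $G'=G$. Thus $\varphi=0$, and so $\alpha=0$. ∎

### 4.3. Proof of Theorem B

Take $\Sigma$ to be the set of all cusps, and enlarge $K$ so that (R) holds and $\zeta\in K$. By (3.1) and Proposition 2.1(c),
$$[F]\ne0,\qquad \kappa[F]=-\bar\zeta\,[F].$$
By Lemma 4.2, the class $[F]$ is not defined over $\overline{\mathbb Q}$. By Lemma 3.1, $F^\circ$ is $K$-rational. Hence some $a_{m_i}(F)$ is transcendental.

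Choose a $\overline{\mathbb Q}$-linear map $\mu:\mathbb C\to\overline{\mathbb Q}$ that kills $1$ but not this coefficient. Then
$$\phi=\sum_j\mu(a_{m_j}(F))f_j$$
is a nonzero cusp form with algebraic coefficients $a_n(\phi)=\mu(a_n(F))$. So $a_n(F)$ is transcendental whenever $a_n(\phi)\ne0$. A nonzero cusp form has infinitely many nonzero coefficients, which proves (1).

For (2), write $\phi=\sum c_ff$ as a combination of the normalised newforms of level $N$, with $c_f\in\overline{\mathbb Q}$. Fix an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_\ell$. Let $\mathbf G$ be the Zariski closure of the Galois image on $V_\ell J_0(N)\otimes\overline{\mathbb Q}_\ell=\bigoplus_f\rho_f$.

The number field cut out by $\pi_0(\mathbf G)$ is independent of $\ell$, by a theorem of Serre (see [LP, §6]). Since $J_0(N)$ is semistable, inertia at each prime other than $\ell$ acts unipotently. This field is therefore unramified at all primes, so it is $\mathbb Q$. Thus $\mathbf G$ is connected.

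The $\rho_f$ are irreducible and pairwise non-isomorphic. So $\sum c_f\operatorname{tr}\rho_f$ is a nonzero regular class function on $\mathbf G$, and its value at $\mathrm{Frob}_p$ is $a_p(\phi)$. When $\mathbf G$ is connected, the primes whose Frobenius lies in the zero set of such a function have density zero [Raj, Theorem 3]. This proves (2).

For the last assertion, note that $d$ is the genus of $X_\Gamma$. If $d=0$, apply Theorem A(2). If $d>0$, then $P_{m_1}\ne0$, and (1) applies. ∎

## 5. Algebraic independence

**Theorem 5.1.** *Let $B$ and $G$ be as in §4.1, let $\Lambda_0$ be Lagrangian, and put $V=\Lambda_0\otimes\mathbb C$. Let $\mathbf g\in\exp(\Lambda_0\otimes\mathbb R)$ have infinite order, with $p(\mathbf g)\in B(\overline{\mathbb Q})$. If $V$ and $\mathbf g$ are defined over an algebraically closed field $\mathcal F\subset\mathbb C$, then $\operatorname{trdeg}_{\mathbb Q}\mathcal F\ge2$.*

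For $n=1$, this is contained in Chudnovsky's theorem that $\eta/\omega$ and $\zeta(u)-\eta u/\omega$ are algebraically independent [C, Chapter 7]. Grinspan [G] gives related extensions of Chudnovsky's theorems to abelian varieties. We prove the form we need in full. We use Chudnovsky's observation that differentiation does not raise the degree in the transcendental parameters.

### 5.1. Theorem 5.1 implies Theorem C

Let $\mathcal F$ be the algebraic closure of the field generated by the numbers in Theorem C. It is stable under complex conjugation. By Theorem A(1), the space $V$ in (4.1) is defined over $\mathcal F$.

Put $\eta=2\pi iE_{\mathfrak D}\,d\tau$. Choose a differential $\eta_0$ over $\overline{\mathbb Q}$ with simple poles and residue divisor $\mathfrak D$. Then $\eta-\eta_0=\sum c_jf_j\,dq/q$, where $c_j\in a_{m_j}(E_{\mathfrak D})+\overline{\mathbb Q}$. So $\eta$ is defined over $\mathcal F$.

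The connection $d+\eta$ on $\mathcal O(\mathfrak D)$ has no poles. Its monodromy is unitary because $\eta$ has imaginary periods. It therefore defines a point
$$\mathbf g_1\in J^\natural(\mathcal F)\cap\exp(\Lambda\otimes\mathbb R)$$
above the class of $\mathfrak D$. Theorem 5.1 applies to $\mathbf g=(\mathbf g_1,\iota\mathbf g_1)$ and gives $\operatorname{trdeg}\mathcal F\ge2$.

If the difference of two cusps of $\Sigma$ has infinite order, then so does some $\mathfrak D=(\mathfrak a)-(\infty)$ with $\mathfrak a\in\Sigma$. By Proposition 2.1, $E_{\mathfrak D}$ is one of the $E_l$. This proves the last assertion. ∎

### 5.2. Three tools

**Heights** (Serre [Se]). *Let $G$ be a commutative algebraic group over a number field, embedded in projective space. For a fixed algebraic point $\mathbf g_0$, the logarithmic height of $s\mathbf g_0$ is $O(1+s^2)$.*

**Zero estimate** (Philippon [P, Théorème 2.1]). *Let $G$ be a connected commutative complex algebraic group of dimension $\delta$, embedded in projective space. Let $V\subset\operatorname{Lie}G$ be a subspace, and let $\Omega\subset G$ be a finite set containing $0$. Suppose that a form of degree $D$, not identically zero on $G$, vanishes to order $>\delta T$ along $V$ at every sum of $\delta$ elements of $\Omega$. Then there is a connected algebraic subgroup $G'\ne G$ such that*
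$$T^{\,t}\cdot\#\big((\Omega+G')/G'\big)\le c\,D^{\operatorname{codim}G'},\qquad t=\dim V/(V\cap\operatorname{Lie}G').$$
*The constant $c$ depends only on the embedded group.*

**Gel'fond's criterion** (see [W, Chapter 5]). *Let $\theta$ be transcendental, and let $a\ge1$ and $b>a+1$. There is no sequence of nonzero integer polynomials $N_D$, given for all large integers $D$, of degree $O(D)$ and logarithmic height $O(D^a)$, with $\log|N_D(\theta)|\le-D^b$.*

### 5.3. Proof of Theorem 5.1

Take a counterexample with $n$ minimal. Then $n\ge1$. After enlarging $\mathcal F$ if necessary, we may assume $\mathcal F=\overline{\mathbb Q(\theta)}$ with $\theta$ transcendental.

**Step 1: subgroups.** Let $G'\neq G$ be a connected algebraic subgroup, and put $t=\dim V/(V\cap\operatorname{Lie}G')$. We claim that
$$\operatorname{codim}G'\le2t,\ \text{ and if equality holds, then $\mathbf g$ has infinite order modulo }G'.\tag{5.1}$$

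Let $B'=p(G')$; it is defined over $\overline{\mathbb Q}$. Lemma 4.1 and the surjectivity of $V\to\operatorname{Lie}(B/B')$ give
$$\operatorname{codim}G'\le2\dim(B/B')\le2t.$$

Suppose equality holds. Then $G'=B'^\natural$, and $V'=V\cap\operatorname{Lie}G'$ has dimension $\dim B'<n$. Both $V$ and $\operatorname{Lie}G'$ are rational subspaces of $\Lambda_G\otimes\mathbb C$. So $V'$ is spanned by $\Lambda_0'=\Lambda_0\cap\operatorname{Lie}G'$, which is Lagrangian for $B'$. Moreover, $V'$ is defined over $\mathcal F$.

The compact Lie group $G'\cap\exp(\Lambda_0\otimes\mathbb R)$ has identity component $\exp(\Lambda_0'\otimes\mathbb R)$. If a nonzero multiple of $\mathbf g$ lay in $G'$, a further multiple would lie in this component. That would be a smaller counterexample. This proves (5.1).

**Step 2: periodic coordinates.** Let $\mathcal E$ be the vector bundle on $B$ of functions on $G$ that are affine-linear on the fibres of $p$. Let $\mathcal L$ be a high power of an ample bundle over $\overline{\mathbb Q}$ for which $\Lambda_0$ is isotropic.

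A basis of $H^0(B,\mathcal L\otimes\mathcal E)$ embeds $G\subset\mathbb P(\mathcal E)$ in a projective space over $\overline{\mathbb Q}$. In these coordinates, translation by $w\in W$ is given by a matrix $1+\nu(w)$, with $\nu$ linear in $w$.

Pulled back by $\exp_G$, the coordinates form a nowhere vanishing vector $\Theta$ of entire functions. These functions are affine-linear along $\operatorname{Lie}W$, and
$$\Theta(z+\lambda)=\chi(\lambda)\,e^{\pi H(z,\lambda)+\pi H(\lambda,\lambda)/2}\,\Theta(z)\qquad(\lambda\in\Lambda_G),$$
where $(H,\chi)$ is the Appell–Humbert datum of $\mathcal L$. Hence $\log|\Theta(z)|\le O(1+|z|^2)$.

Identify $V$ with $\mathbb C^n$ so that $\Lambda_0=\mathbb Z^n$. Then $\mathbf g=\exp v$ with $v\in\mathbb R^n$.

By isotropy, $H$ is real on $\Lambda_0$. So there is a symmetric bilinear form $\beta$ on $V$ with $H(z,\lambda)=\beta(z,\lambda)$ for $z\in V$ and $\lambda\in\Lambda_0$. Also, $\chi|_{\Lambda_0}$ is a character, say $e^{l(\lambda)}$ with $l$ linear.

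Replace $\Theta|_V$ by $e^{-\pi\beta(z,z)/2-l(z)}\Theta(z)$. The new vector, still written $\Theta$, is $\mathbb Z^n$-periodic. Consequently
$$\log|\Theta(z)|\le O(1+|\operatorname{Im}z|^2),\qquad \inf_{\mathbb R^n}|\Theta|>0.\tag{5.2}$$

**Step 3: the auxiliary function.** Let $D$ be a large integer. Put
$$\epsilon=\frac1{30n},\qquad h=D^{2-5\epsilon},\qquad T=\lfloor D^{2-6\epsilon}\rfloor,\qquad M=\lfloor D^{1/4}\rfloor .$$
Note that $DM^2+T\log T=o(h)$. Below, all implied constants and the constants $c_i>0$ are independent of $D$.

Choose $\asymp D^{2n}$ monomials $\mathfrak m$ of degree $D$ that are linearly independent on $G$. For integers $|b_{\mathfrak m,j}|\le e^h$, put
$$Q=\sum_{\mathfrak m}\sum_{0\le j<D}b_{\mathfrak m,j}\,\theta^j\,\mathfrak m,\qquad F(z)=Q(\Theta(z))=\sum_{\xi\in\mathbb Z^n}\widehat F(\xi)\,e(\xi\cdot z).$$
By (5.2), $\log|F(z)|\le O(h)+c_1D|\operatorname{Im}z|^2$. Computing $\widehat F(\xi)$ on the torus $\operatorname{Im}z=-\pi\xi/(c_1D)$ gives
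$$|\widehat F(\xi)|\le\exp\big(O(h)-c_2|\xi|^2/D\big).$$
On the strip $|\operatorname{Im}z|\le1$, the terms with $|\xi|>D^{2-2\epsilon}$ therefore contribute at most $\exp(-c_3D^{3-4\epsilon})$.

There are $O(D^{n(2-2\epsilon)})$ remaining coefficients, each of modulus at most $e^{O(h)}$. Divide their joint range into boxes of side $\exp(-D^{3-4\epsilon})$. The logarithm of the number of boxes is
$$O\big(D^{2n+3-(2n+4)\epsilon}\big).$$
The logarithm of the number of choices $0\le b_{\mathfrak m,j}\le e^h$ is
$$\gg D^{2n+1}h=D^{2n+3-5\epsilon}.$$
Since $2n+4>5$, two choices fall in the same box. Their difference gives integers $b_{\mathfrak m,j}$, not all zero, for which
$$|F(z)|\le\exp(-c_4D^{3-4\epsilon})\qquad(|\operatorname{Im}z|\le1).\tag{5.3}$$
Because $\theta$ is transcendental, $Q$ is not identically zero on $G$.

**Step 4: a nonzero derivative.** We claim that for some integer $s$ with $0\le s\le2nM$, the function $F$ has order at most $2nT$ at $sv$.

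If not, the zero estimate applies with $\Omega=\{0,\mathbf g,\dots,M\mathbf g\}$. Since $t\le n$ and $6n\epsilon=1/5$, it gives a subgroup $G'\neq G$ with
$$D^{2t-1/5}\cdot\#\big((\Omega+G')/G'\big)\ll D^{\operatorname{codim}G'}.$$
For large $D$, this is impossible if $\operatorname{codim}G'\le2t-1$. Otherwise (5.1) shows that $\operatorname{codim}G'=2t$ and that the cardinality is $M+1>D^{1/4}$. This is also impossible, which proves the claim. Fix such an $s$.

**Step 5: the arithmetic of that derivative.** We fix the following data, independently of $D$.

- A decomposition $\mathbf g=\mathbf g_0+w$, with $\mathbf g_0$ algebraic and $w\in W(\mathcal F)$.
- A basis $\partial_i=\partial_i^0+w_i$ of $V$, with $\partial_i^0\in\operatorname{Lie}G$ algebraic and $w_i\in\operatorname{Lie}W\otimes\mathcal F$. It exists because $V$ is defined over $\mathcal F$ and maps isomorphically onto $\operatorname{Lie}B$.
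- Finitely many systems $A$ of bihomogeneous forms such that, near each point of $G\times G$, one of them is nonvanishing and represents addition.
- An affine neighbourhood $B_0$ of $0\in B$, with coordinates $u=(u_j)$, over which both $\mathcal L$ and the $W$-torsor $G$ are trivial. Write $p^{-1}B_0=B_0\times W$, with linear fibre coordinates $\mathbf t=(t_j)$. On this open set the projective embedding is given by a polynomial vector $\phi(u,\mathbf t)$.

Let $L$ be a number field over which all the algebraic data are defined. Let $\vartheta$ be the tuple consisting of $\theta$ and the coordinates of $w,w_1,\dots,w_n$.

Say that a polynomial over $L$ has *size* $O(b)$ if its coefficients have a common denominator at most $e^{O(b)}$, and the sum of their absolute values in each complex embedding is at most $e^{O(b)}$.

We have $s\mathbf g=s\mathbf g_0+sw$. Apply the height bound to $s\mathbf g_0$, and then the matrix $1+s\nu(w)$. This gives a coordinate vector $Y_s$ of $s\mathbf g$ whose entries are polynomials in $\vartheta$ of degree at most $1$ and size $O(M^2)$.

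Choose a system $A$ that is valid near $(0,s\mathbf g)$, and put
$$\Psi=Q\big(A(\phi(u,\mathbf t),Y_s)\big).$$
This is a polynomial in $(u,\mathbf t,\vartheta)$ of degree $O(D)$ and size $O(h+DM^2)=O(h)$.

Invariant vector fields commute with translation by $W$. Hence $\partial_iu_j\in L[u]$, and $\partial_it_j$ is an element of $L[u]$ plus one coordinate of $\vartheta$. So **applying $\partial_i$ does not increase the total degree in $(\mathbf t,\vartheta)$.**

Each application increases the degree in $u$ by $O(1)$. Each of at most $2nT$ successive derivations multiplies the denominator by a fixed integer, and the sum of absolute values by $O(D+T)$. The origin has coordinates in $L$. Thus, for $|\alpha|\le2nT$:
$$(\partial^\alpha\Psi)(0)\ \text{ is a polynomial in $\vartheta$ over $L$, of degree $O(D)$ and size $O(h)$.}\tag{5.4}$$

For $z\in V$ near $0$, we have
$$A(\phi(\exp z),Y_s)=\rho(z)\,\Theta(z+sv),$$
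with $\rho$ holomorphic and nonvanishing. Since $sv$ is real, (5.2) gives $|\rho(0)|\le e^{O(M^2)}$. By homogeneity, $\Psi(\exp z)=\rho(z)^DF(z+sv)$.

Choose $\alpha$ of minimal order with $\partial^\alpha F(sv)\ne0$. By Step 4, $|\alpha|\le2nT$. By minimality,
$$\gamma_D:=(\partial^\alpha\Psi)(0)=\rho(0)^D\,\partial^\alpha F(sv)\neq0 .$$
Cauchy's inequality and (5.3) give
$$\log|\gamma_D|\le-c_4D^{3-4\epsilon}+O(DM^2+T\log T)\le-c_5D^{3-4\epsilon}.\tag{5.5}$$

**Step 6: conclusion.** The field $L(\vartheta)$ is finite over $\mathbb Q(\theta)$. Fix a nonzero $\delta_0\in\mathbb Z[\theta]$ such that every $\delta_0\vartheta_i$ is integral over $\mathbb Z[\theta]$.

By (5.4), we can multiply $\gamma_D$ by $\delta_0^{O(D)}$ and by a positive integer at most $e^{O(h)}$ to make it integral over $\mathbb Z[\theta]$. Let $N_D(\theta)\in\mathbb Z[\theta]$ be the norm of the result. It is nonzero.

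View the conjugates that enter this norm as algebraic functions of a complex variable $z$ substituted for $\theta$. By (5.4), each is bounded by $e^{O(h)}(1+|z|)^{O(D)}$. Hence $N_D$ has degree $O(D)$ and logarithmic height $O(h)=O(D^{2-5\epsilon})$.

The same bound at $z=\theta$, together with (5.5), gives
$$\log|N_D(\theta)|\le-c_6D^{3-4\epsilon}$$
for every large $D$. This contradicts Gel'fond's criterion with $a=2-5\epsilon$ and $b=3-\frac92\epsilon$. Theorem 5.1 follows, and with it Theorem C. ∎
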